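\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Per}{\mathsf{P}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\uno}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of the $BMO$-type formula for the perimeter]
{A short proof of the $BMO$-type formula\\ for the perimeter of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Bourgain, Brezis and Figalli which recovers the
perimeter of a measurable set from its mean oscillations on small cubes. One counting argument covers
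sets of finite and of infinite perimeter in every dimension, with no use of rectifiability or blow-up.
It also shows that the perimeter is the limit of $\epsilon^{n-1}$ times the maximal number of disjoint
$\epsilon$-cubes that are exactly half filled by the set.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 1$ and $Q=(0,1)^n$. By an $\epsilon$-cube we mean an open cube of $\R^n$ with side
$\epsilon$ and any orientation. The mean oscillation of a function $f$ on a cube $Q'$ is
$$
\osc(f,Q'):=\fint_{Q'}\Bigl|f(x)-\fint_{Q'}f\Bigr|\,dx .
$$
In \cite{bbm}, Bourgain, Brezis and Mironescu considered the seminorm $[f]_\epsilon$, equal to
$\epsilon^{n-1}$ times the supremum of the sums of mean oscillations on at most $\epsilon^{1-n}$ disjoint
axis-parallel $\epsilon$-cubes in $Q$. They showed that an integer-valued function with
$[f]_\epsilon\to 0$ is constant. Ambrosio, Bourgain, Brezis and Figalli \cite{abbf} then studied the
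rotation invariant quantity
\begin{equation}\label{eq:defI}
\I_\epsilon(f):=\epsilon^{n-1}\sup_{\mathcal F}\sum_{Q'\in\mathcal F}\osc(f,Q'),
\end{equation}
where $\mathcal F$ ranges over the families of at most $\epsilon^{1-n}$ disjoint $\epsilon$-cubes of
$\R^n$, and found that on characteristic functions it detects the perimeter $\Per$. Our purpose is to
give a simple proof of their main result.

\begin{theorem}[{\cite[Theorem~1.1]{abbf}}]\label{thm:main}
Let $n\geq 1$ and let $A\subset\R^n$ be measurable. Then
$$
\lim_{\epsilon\to 0}\I_\epsilon(\uno_A)=\frac12\min\bigl\{1,\Per(A)\bigr\}.
$$
\end{theorem}

The difficulty lies in the lower bound, for which \cite{abbf} gives three separate arguments. Sets of
infinite perimeter are handled by a construction on two scales. For sets of finite perimeter, the
De Giorgi--Federer structure theorem is combined with a comparison with $C^1$ subgraphs and a density
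theorem for superadditive set functions. The third argument deals with $n=1$.

Much of the later work concerns \eqref{eq:defI} without the bound on the number of cubes. Its limit was
computed for $SBV$ functions in \cite{fms,dfp}, other shapes than cubes were treated in \cite{ac}, and
Heisenberg groups in \cite{ddv}. To our knowledge, the sharp lower bound on the jump set has always
been obtained through rectifiability. There are softer arguments that apply to every
$f\in L^1_{\rm loc}$, see \cite{ps,fms2,abd}, but they allow any number of cubes and give the
constant $1/4$, which is optimal in that generality, instead of $1/2$. The recent extension to $L^q$
oscillations in \cite{jy} derives its lower bound from \cite{abbf}.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Apart from basic integration theory, we use
only the Lebesgue density theorem and the Riesz representation theorem. In Section~\ref{sec:variants}
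we read off from the same proof a counting formula for the perimeter, a version of
Theorem~\ref{thm:main} in arbitrary open sets, and an estimate for $[\uno_A]_\epsilon$. The appendix
contains a short proof of the isoperimetric inequality needed for the upper bound.

Let us describe the strategy and its sources. Call a cube \emph{balanced} if $A$ fills exactly half
of it. Suppose that one of the points $x$, $x+he$, with $|e|=1$, is a density point of $A$ and the other
is a density point of the complement. A small cube sliding from the first point to the second must be
balanced at some moment. Tiling space by tubes of length $h$ and width $\epsilon\ll h$, we find in this
way about
$$
\epsilon^{1-n}\int\frac{|\uno_A(x+he)-\uno_A(x)|}{h}\,dx
$$
disjoint balanced cubes. As $h\to0$ the integral controls the derivative of $\uno_A$ in the direction
$e$, and it remains to use different directions in different regions.

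The sliding of cubes along parallel tubes comes from \cite[Lemma~3.3 and Section~3.4]{abbf}, which is
the closest antecedent of our proof. That lemma uses one layer of tubes, along a vector selected by
averaging, and yields a non-sharp constant. The new point here is that short tubes in a prescribed
direction, stacked so as to fill space, lose no constant at all. This is why neither the structure theory
nor the distinction of cases is needed. We count the tubes by averaging over the translates of a lattice,
as in Blichfeldt's principle \cite{bl}. A reduction to one direction, performed by blow-up, is also used
in \cite{abd}. The upper bound is deduced from Hadwiger's inequality as in \cite{abbf}, and we prove that
inequality by the rotation argument of Maurey and Pisier \cite{pi}.

\section{Notation and preliminary results}

From now on a measurable set $A\subset\R^n$ is fixed. We write $|E|$ for the Lebesgue measure of $E$,
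$\#\,E$ for its cardinality, and
$$
\theta(Q'):=\frac{|A\cap Q'|}{|Q'|}
$$
for the fraction of a cube $Q'$ filled by $A$. It varies continuously when $Q'$ is translated. An
$\epsilon$-cube with a vertex at $z$ occupies a fixed fraction of the ball $B_{\sqrt n\epsilon}(z)$, so
by the Lebesgue density theorem almost every $z\in\R^n$ has the following property:
\begin{equation}\label{eq:lebesgue}
\lim_{\epsilon\to0}\theta(Q_\epsilon)=\uno_A(z)
\quad\text{whenever $Q_\epsilon$ are $\epsilon$-cubes with a vertex at $z$.}
\end{equation}

The perimeter of $A$ in an open set $\Omega$ is
\begin{equation}\label{eq:defP}
\Per(A,\Omega):=\sup\Bigl\{\int_A\dive\phi\,dx:\ \phi\in C^1_c(\Omega;\R^n),\ |\phi|\leq1\Bigr\},
\end{equation}
and $\Per(A):=\Per(A,\R^n)$. Adding test fields with disjoint supports, we see that
$\sum_i\Per(A,U_i)\leq\Per(A,\Omega)$ for disjoint open sets $U_i\subset\Omega$.

If $\Per(A,\Omega)<\infty$, the Riesz theorem (see \cite{afp}) provides an $\R^n$-valued Borel measure
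$D\uno_A$ on $\Omega$, with total variation $\Per(A,\Omega)$, such that
$\int_A\dive\phi\,dx=-\int\phi\cdot dD\uno_A$ for all $\phi\in C^1_c(\Omega;\R^n)$. In this case
\begin{equation}\label{eq:open}
\Per(A,\Omega)=\sup\Bigl\{\sum_{i=1}^k|D\uno_A(U_i)|:\
U_1,\dots,U_k\subset\Omega\text{ open and disjoint}\Bigr\}.
\end{equation}
Indeed, with Borel sets in place of open sets, the right hand side is the definition of the total
variation. By inner regularity the Borel sets can be taken compact. Finally, disjoint compact sets
$K_i\subset\Omega$ have disjoint open $\delta$-neighbourhoods $U_i^\delta\subset\Omega$ for small
$\delta$, and $D\uno_A(U_i^\delta)\to D\uno_A(K_i)$ as $\delta\to0$.

For the upper bound we need Hadwiger's relative isoperimetric inequality \cite{ha}, which is proved in
the appendix: for every $\epsilon$-cube $Q'$,
\begin{equation}\label{eq:hadwiger}
4\,\epsilon^{n-1}\,\theta(Q')\bigl(1-\theta(Q')\bigr)\leq\Per(A,Q').
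\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A direct computation gives
\begin{equation}\label{eq:osc}
\osc(\uno_A,Q')=2\,\theta(Q')\bigl(1-\theta(Q')\bigr)\leq\frac12,
\end{equation}
with equality exactly when $Q'$ is balanced, that is, when $\theta(Q')=1/2$.

\subsection{Upper bound}\label{sec:upper}

Let $\mathcal F$ be a disjoint family of $\epsilon$-cubes in an open set $\Omega$. Summing
\eqref{eq:osc} and \eqref{eq:hadwiger} over $\mathcal F$, we get
\begin{equation}\label{eq:upper}
\epsilon^{n-1}\sum_{Q'\in\mathcal F}\osc(\uno_A,Q')
\leq\frac12\min\bigl\{\epsilon^{n-1}\#\,\mathcal F,\ \Per(A,\Omega)\bigr\}.
\end{equation}
In particular $\I_\epsilon(\uno_A)\leq\frac12\min\{1,\Per(A)\}$ for every $\epsilon>0$.

\subsection{Lower bound: one direction}

For an open set $U$, let $\N_\epsilon(U)\in\{0,1,\dots,\infty\}$ be the supremum of the cardinalities of
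the disjoint families of balanced $\epsilon$-cubes contained in $U$, and set
$$
\m(U):=\liminf_{\epsilon\to0}\epsilon^{n-1}\N_\epsilon(U).
$$
Families lying in disjoint sets can be put together, so that
\begin{equation}\label{eq:superadd}
\sum_{i=1}^k\m(U_i)\leq\m(\Omega)
\qquad\text{if $U_1,\dots,U_k\subset\Omega$ are open and disjoint.}
\end{equation}
The main step is the following lemma, in which $A$ is only assumed to be measurable.

\begin{lemma}\label{lem:direction}
Let $U\subset\R^n$ be open, let $e$ be a unit vector, and let $\varphi\in C^1_c(U)$ with
$|\varphi|\leq1$. Then
$$
\int_A\partial_e\varphi\,dx\leq\m(U).
$$
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which $e=e_n$. Let $K$ be the support of $\varphi$, and fix $h>0$ so
small that $K+hQ\subset U$. For $0<\epsilon<h$ consider the tube and the lattice
$$
T:=(0,\epsilon)^{n-1}\times(0,h),\qquad\Lambda:=(\epsilon\Z)^{n-1}\times h\Z .
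$$
The translates of $T$ by $\Lambda$ are disjoint and cover almost all of $\R^n$. For $x\in K$ the tube
$x+T$ lies in $U$, and the $\epsilon$-cubes at its two ends are
$$
Q_\epsilon^-(x):=x+\epsilon Q,\qquad Q_\epsilon^+(x):=x+(h-\epsilon)e+\epsilon Q .
$$
Define the Borel set
$$
G_\epsilon:=\Bigl\{x\in K:\ \tfrac12\text{ lies between }\theta\bigl(Q_\epsilon^-(x)\bigr)
\text{ and }\theta\bigl(Q_\epsilon^+(x)\bigr)\Bigr\}.
$$

If $x\in G_\epsilon$, then by the intermediate value theorem one of the cubes $x+te+\epsilon Q$, with
$0\leq t\leq h-\epsilon$, is balanced, and this cube is contained in $x+T$. For any $y\in\R^n$ the tubes
$x+T$ with $x\in y+\Lambda$ are disjoint, so at most $\N_\epsilon(U)$ points of $y+\Lambda$ belong to
$G_\epsilon$. Integrating over $y\in T$, we obtain
\begin{equation}\label{eq:count}
|G_\epsilon|=\int_T\sum_{\lambda\in\Lambda}\uno_{G_\epsilon}(y+\lambda)\,dy
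\leq h\,\epsilon^{n-1}\N_\epsilon(U).
\end{equation}

We now let $\epsilon\to0$, keeping $h$ fixed. Since $x$ is a vertex of $Q_\epsilon^-(x)$ and $x+he$ is a
vertex of $Q_\epsilon^+(x)$, \eqref{eq:lebesgue} gives
$$
\theta\bigl(Q_\epsilon^-(x)\bigr)\to\uno_A(x),\qquad
\theta\bigl(Q_\epsilon^+(x)\bigr)\to\uno_A(x+he)\qquad\text{for a.e. $x\in K$.}
$$
Hence almost every $x\in K$ with $\uno_A(x)\neq\uno_A(x+he)$ belongs to $G_\epsilon$ for all small
$\epsilon$. By Fatou's lemma and \eqref{eq:count},
$$
\int_K|\uno_A(x)-\uno_A(x+he)|\,dx\leq\liminf_{\epsilon\to0}|G_\epsilon|\leq h\,\m(U).
$$
Therefore
$$
\int_A\frac{\varphi(x)-\varphi(x-he)}{h}\,dx
=\int_K\varphi(x)\,\frac{\uno_A(x)-\uno_A(x+he)}{h}\,dx\leq\m(U),
$$
and the lemma follows by letting $h\to0$.
\end{proof}

\subsection{Lower bound: all directions}

\begin{lemma}\label{lem:all}
For every open set $\Omega\subset\R^n$ we have $\Per(A,\Omega)\leq\m(\Omega)$.
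\end{lemma}

\begin{proof}
We may assume $\m(\Omega)<\infty$. Applying Lemma~\ref{lem:direction} to each component of the field
$\phi$ in \eqref{eq:defP}, we get $\Per(A,\Omega)\leq n\,\m(\Omega)<\infty$, so the measure $D\uno_A$ is
defined on $\Omega$.

Given an open set $U\subset\Omega$, choose a unit vector $e$ with $-e\cdot D\uno_A(U)=|D\uno_A(U)|$, and
functions $\varphi_j\in C^1_c(U)$ with $0\leq\varphi_j\leq1$ and $\varphi_j\to\uno_U$ pointwise. By
dominated convergence and Lemma~\ref{lem:direction},
$$
|D\uno_A(U)|=-\lim_{j\to\infty}\int\varphi_j\,e\cdot dD\uno_A
=\lim_{j\to\infty}\int_A\partial_e\varphi_j\,dx\leq\m(U).
$$
The claim now follows from \eqref{eq:open} and \eqref{eq:superadd}.
\end{proof}

To finish, we test \eqref{eq:defI} with a disjoint family of
$\min\{\lfloor\epsilon^{1-n}\rfloor,\N_\epsilon(\R^n)\}$ balanced cubes. On each of them the mean
oscillation is $1/2$, so
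$$
\I_\epsilon(\uno_A)\geq\frac12\min\bigl\{\epsilon^{n-1}\lfloor\epsilon^{1-n}\rfloor,\
\epsilon^{n-1}\N_\epsilon(\R^n)\bigr\}.
$$
Since $\epsilon^{n-1}\lfloor\epsilon^{1-n}\rfloor\to1$ for every $n\geq1$, Lemma~\ref{lem:all} gives
$$
\liminf_{\epsilon\to0}\I_\epsilon(\uno_A)\geq\frac12\min\bigl\{1,\Per(A)\bigr\}.
$$
Together with \S\ref{sec:upper}, this proves Theorem~\ref{thm:main}.\qed

\section{Variants}\label{sec:variants}

\subsection{The perimeter as a count of balanced cubes}

Summing \eqref{eq:hadwiger} over a disjoint family of balanced cubes shows that
$\epsilon^{n-1}\N_\epsilon(\Omega)\leq\Per(A,\Omega)$ for all $\epsilon>0$. With Lemma~\ref{lem:all}, this
yields
\begin{equation}\label{eq:counting}
\Per(A,\Omega)=\lim_{\epsilon\to0}\epsilon^{n-1}\N_\epsilon(\Omega)
=\sup_{\epsilon>0}\epsilon^{n-1}\N_\epsilon(\Omega)
\end{equation}
for every measurable set $A$ and every open set $\Omega$. For sets of infinite perimeter this formula is
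implicit in \cite[Section~3.2]{abbf}. For sets of finite perimeter we do not know of an earlier reference.

\subsection{A localized version with any bound on the cardinality}

The next statement contains \cite[Theorem~4.1]{abbf}, where $\Omega$ is a bounded Lipschitz domain, as well
as formulas (1.9) and (4.4) of that paper.

\begin{theorem}\label{thm:local}
Let $A\subset\R^n$ be measurable and $\Omega\subset\R^n$ open. Let $k_\epsilon\in\{0,1,\dots,\infty\}$
satisfy $\epsilon^{n-1}k_\epsilon\to M\in[0,\infty]$. Then
$$
\lim_{\epsilon\to0}\epsilon^{n-1}\sup_{\mathcal F}\sum_{Q'\in\mathcal F}\osc(\uno_A,Q')
=\frac12\min\bigl\{M,\Per(A,\Omega)\bigr\},
$$
where $\mathcal F$ ranges over the families of at most $k_\epsilon$ disjoint $\epsilon$-cubes contained in
$\Omega$.
\end{theorem}

\begin{proof}
By \eqref{eq:upper}, the quantity under the limit is at most
$\frac12\min\{\epsilon^{n-1}k_\epsilon,\Per(A,\Omega)\}$. Testing with balanced cubes shows that it is at
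least $\frac12\epsilon^{n-1}\min\{k_\epsilon,\N_\epsilon(\Omega)\}$. By \eqref{eq:counting}, both bounds
have the stated limit.
\end{proof}

\subsection{Cubes parallel to the axes}

Define $\m_0$ like $\m$, but with axis-parallel cubes only. When $e$ is a coordinate vector, the change of
coordinates in the proof of Lemma~\ref{lem:direction} can be taken to be a permutation, so the lemma holds
with $\m_0$. In the proof of Lemma~\ref{lem:all}, each component of $D\uno_A(U)$ is then at most $\m_0(U)$
in absolute value, and we obtain $\Per(A,Q)\leq\sqrt n\,\m_0(Q)$. Testing with balanced cubes and using
\eqref{eq:upper}, we conclude that
$$
\frac12\min\Bigl\{1,\frac{\Per(A,Q)}{\sqrt n}\Bigr\}\leq\liminf_{\epsilon\to0}\,[\uno_A]_\epsilon
\leq\limsup_{\epsilon\to0}\,[\uno_A]_\epsilon\leq\frac12\min\bigl\{1,\Per(A,Q)\bigr\}.
$$
This gives \cite[Corollary~4.2]{abbf} with the constant $C=\sqrt n$.

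\section{Appendix: proof of \eqref{eq:hadwiger}}

In \cite{abbf}, inequality \eqref{eq:hadwiger} is derived from an isoperimetric inequality of Gaussian type
due to Barthe and Maurey \cite{bm}. The more elementary rotation argument of Maurey and Pisier \cite{pi}
(see also \cite{bv}), followed by the usual transport of the Gaussian measure to the cube, already gives
the sharp constant. Both steps are classical, and we include them for completeness.

We first show that, for every $\epsilon$-cube $Q'$ and every $u\in C^1(\R^n)$,
\begin{equation}\label{eq:poincare}
\epsilon^{n-1}\fint_{Q'}\fint_{Q'}|u(x)-u(y)|\,dx\,dy\leq\frac12\int_{Q'}|\nabla u|\,dx .
\end{equation}
After a rigid motion and a dilation, we may take $Q'=Q$. Let $X,Y$ be independent standard Gaussian vectors
in $\R^n$, let $\Phi$ be the standard normal distribution function, and put
$\Psi(x):=(\Phi(x_1),\dots,\Phi(x_n))$. Then $\Psi(X)$ and $\Psi(Y)$ are independent and uniformly
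distributed in $Q$. Since $0<\Phi'\leq1/\sqrt{2\pi}$, the function $g:=u\circ\Psi$ satisfies
$$
\E|\nabla g(X)|\leq\frac1{\sqrt{2\pi}}\int_Q|\nabla u|\,dx .
$$
The path $X_t:=X\cos t+Y\sin t$, $0\leq t\leq\pi/2$, joins $X$ to $Y$ with velocity
$\dot X_t=-X\sin t+Y\cos t$. By rotation invariance of the Gaussian measure on $\R^{2n}$, the pair
$(X_t,\dot X_t)$ has the same law as $(X,Y)$ for each $t$. As $\E|v\cdot Y|=\sqrt{2/\pi}\,|v|$ for
$v\in\R^n$, we find
\begin{align*}
\int_Q\int_Q|u(x)-u(y)|\,dx\,dy&=\E|g(X)-g(Y)|
\leq\int_0^{\pi/2}\E\bigl|\nabla g(X_t)\cdot\dot X_t\bigr|\,dt\\
&=\frac\pi2\sqrt{\frac2\pi}\;\E|\nabla g(X)|\leq\frac12\int_Q|\nabla u|\,dx,
\end{align*}
which is \eqref{eq:poincare}.

Now let $Q''$ be the cube concentric and parallel to $Q'$ with side $\ell<\epsilon$, and let
$u_\delta:=\uno_A*\rho_\delta$, where $\rho_\delta\geq0$ is an even smooth mollifier supported in
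$B_\delta(0)$ and $\delta<(\epsilon-\ell)/2$. For $\phi\in C^1_c(Q'';\R^n)$ with $|\phi|\leq1$ we have
$$
-\int\nabla u_\delta\cdot\phi\,dx=\int_A\dive(\phi*\rho_\delta)\,dx\leq\Per(A,Q'),
$$
so that $\int_{Q''}|\nabla u_\delta|\,dx\leq\Per(A,Q')$. We apply \eqref{eq:poincare} to $u_\delta$ on $Q''$,
and let first $\delta\to0$ and then $\ell\to\epsilon$. Since $u_\delta\to\uno_A$ in $L^1(Q'')$, the result is
$$
\epsilon^{n-1}\fint_{Q'}\fint_{Q'}|\uno_A(x)-\uno_A(y)|\,dx\,dy\leq\frac12\Per(A,Q').
$$
The double average equals $2\theta(Q')(1-\theta(Q'))$, and \eqref{eq:hadwiger} is proved.\qed

\end{document}
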